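\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\dM}{\partial M}
\newcommand{\G}{\mathcal{G}}

\title[Singularities of the Ricci flow on surfaces with boundary]{Singularities and long time behavior of the Ricci flow on surfaces with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the finite time singularities of the Ricci flow on compact surfaces with prescribed boundary curvature, for arbitrary smooth data: the surface shrinks to a point, and the normalized flow converges, at an optimal rate, to a metric of constant curvature with geodesic boundary. For time independent boundary data we prove a trichotomy covering all solutions, and on the disk we show that there is a sharp threshold for convergence to the hemisphere.
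\end{abstract}
\maketitle

{\footnotesize\noindent\textit{Key words:} Ricci flow; surfaces with boundary; Liouville energy; extinction.

\noindent\textit{Mathematics subject classification:} Primary 53E20; 35K55.}

\section{Introduction}

On a closed surface the normalized Ricci flow takes every metric to one of constant curvature, by theorems of Hamilton \cite{Hamilton} and Chow \cite{Chow}. Brendle \cite{Brendle} proved the same for surfaces whose boundary is kept totally geodesic. When the boundary is curved, area flows through it, and the known convergence theorems need curvature or symmetry hypotheses.

Cortissoz \cite{Cortissoz} treated rotationally symmetric disks. Cortissoz and Murcia \cite[Theorem 1.1]{CM} dispensed with symmetry when the initial curvature is positive and the prescribed geodesic curvature is nonnegative and nonincreasing in time; they obtained convergence of the normalized flow to a hemisphere along subsequences. To our knowledge this is still the most general result of its kind, and it is the one used by Bang, Chen and Du \cite{BCD} in their recent classification of positively curved ancient solutions. Cylinders are studied in \cite{CM2,CR}, and flows with another normalization or another boundary condition in \cite{Li,CV}.

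Our aim is to remove the sign, monotonicity and symmetry hypotheses. Let $M$ be a compact connected surface with $\dM\neq\emptyset$ and Euler characteristic $\chi$. Given a smooth metric $g_0$ and a smooth function $\psi$ on $\dM\times[0,\infty)$, consider
\begin{equation}\label{flow}
\left\{
\begin{array}{ll}
\partial_t g=-R_g\,g &\text{in } M\times(0,T),\\
k_g=\psi &\text{on } \dM\times(0,T),\\
g(\cdot,0)=g_0 &\text{in } M.
\end{array}\right.
\end{equation}
Here $R_g=2K_g$ is the scalar curvature, $k_g$ is the geodesic curvature of $\dM$, and $T\le\infty$ is the maximal time of existence. Solutions are smooth for $t>0$ and continuous up to $t=0$. We do not need the compatibility condition $\psi(\cdot,0)=k_{g_0}$ (see Appendix \ref{app:existence}). If $A(t)$ is the area of $g(t)$, the \emph{normalized flow} $\tilde g(\tau)$ is defined, as in \cite{CM}, by
\[
\tilde g=\frac{2\pi}{A}\,g,\qquad \tau=\int_0^t\frac{2\pi}{A(t')}\,dt'.
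\]

Our first result describes every finite time singularity.

\begin{theorem}\label{main}
Let $M$, $g_0$ and $\psi$ be arbitrary, and suppose that $T<\infty$. Then $\chi\ge0$, $A(t)\to0$ as $t\to T$, and the normalized flow exists for all time. There is a metric $g_\infty$ with Gaussian curvature $\chi$ and totally geodesic boundary such that, for $t$ near $T$,
\begin{equation}\label{rate}
\|\tilde g-g_\infty\|_{C^j(M)}\le C_j\sqrt{A(t)}\qquad\text{for every } j.
\end{equation}
Moreover:
\begin{enumerate}
\item[(i)] If $M$ is a disk, then $\sqrt A$ is comparable to $e^{-\tau}$, and in every $C^j(M)$
\[
g(t)=2(T-t)\Big(1+2\sqrt{2(T-t)}\;\xi+O(T-t)\Big)g_\infty,
\]
where $\xi$ is the solution of $\Delta\xi+3\xi=0$ on $(M,g_\infty)$ with outward normal derivative $\psi(\cdot,T)$.
\item[(ii)] If $M$ is a cylinder or a M\"obius band, then
\[
\lim_{t\to T}\frac{\sqrt{2\pi A(t)}}{T-t}=-\int_{\dM}\psi(\cdot,T)\,ds_{g_\infty}.
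\]
\end{enumerate}
\end{theorem}

Neither subsequences nor diffeomorphisms appear in (\ref{rate}). Since $k_{\tilde g}=\psi\sqrt{A/2\pi}$, the rate is optimal for $j\geq1$ whenever $\psi(\cdot,T)\not\equiv0$. On the disk the hypothesis $T<\infty$ is also necessary for convergence to a hemisphere, because such convergence forces $A'\to-4\pi$.

Here is an outline of the proof. A barrier concentrated near $\dM$ bounds the conformal factor from above on finite time intervals. Together with the Liouville energy, this bounds the length of $\dM$ by a small power of the area. The boundary terms in the evolution of the scale invariant energy then become integrable, whatever their signs, and we can follow the variational approach that Struwe \cite{Struwe} used on closed surfaces. No injectivity radius estimate is needed.

Not every solution becomes singular: a Euclidean disk is stationary. Our second result says what else can happen when $\psi$ does not depend on time. The case $\psi\equiv0$ is covered by \cite{Brendle}.

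\begin{theorem}\label{main2}
Let $M$ and $g_0$ be arbitrary, and let $\psi\not\equiv0$ be independent of time. Exactly one of the following holds.
\begin{enumerate}
\item[(I)] $A(t)\to0$ as $t\to T$, and $\chi\geq0$. The normalized flow exists for all time and converges as in (\ref{rate}). If $M$ is a disk, then $T<\infty$.
\item[(II)] $T=\infty$ and $A(t)$ has a finite positive limit. Either $g(t)$ converges smoothly to a flat metric with geodesic curvature $\psi$, or else $M$ is a disk, $\psi$ is not constant, and there are conformal diffeomorphisms $\Phi_t$ such that $\Phi_t^*g(t)$ converges uniformly to the metric of a round Euclidean disk.
\item[(III)] $T=\infty$ and $A(t)\ge ct^2$ for some $c>0$, so that the normalized flow lasts only a finite time.
\end{enumerate}
\end{theorem}

Thus, for these data, the normalized flow converges in one of the senses above whenever it exists for all time. We do not determine the exact growth of the area in (III). On the disk the three cases are arranged as follows.

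\begin{theorem}\label{main3}
Let $M$ be a disk, $g_0$ any metric, and $\psi$ independent of time. If $\psi\le0$, then $T<\infty$. If $\psi$ is positive somewhere, there is $\lambda_*\in(0,\infty)$ such that the solution with initial metric $\lambda g_0$ and boundary data $\psi$ is in case {\rm(I)} for $0<\lambda<\lambda_*$, in case {\rm(II)} for $\lambda=\lambda_*$, and in case {\rm(III)} for $\lambda>\lambda_*$.
\end{theorem}

The following corollary extends both theorems of \cite{CM}. Note that the hypotheses of \cite[Theorem 1.1]{CM} force $M$ to be a disk and imply $\psi\le k_{g_0}$.

\begin{corollary}\label{cor}
The normalized flow exists for all time and converges smoothly in each of the following situations.
\begin{enumerate}
\item[(a)] $M$ is a disk, $R_{g_0}\ge0$, $R_{g_0}\not\equiv0$, and $\psi(\cdot,t)\le k_{g_0}$ for all $t$. Here $T<\infty$.
\item[(b)] $M$ and $g_0$ are arbitrary, and $\psi\le0$, $\psi\not\equiv0$, is independent of time. Here $T<\infty$ if and only if $\chi\ge0$.
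\end{enumerate}
\end{corollary}

Part (b) contradicts the assertion that the \emph{unnormalized} flow on a cylinder exists for all time, made in \cite[Theorem 1]{CM2} and \cite[Theorem 4]{CR} (we use the numbering of the arXiv versions). We give an explicit counterexample to that assertion in \S\ref{cylinder}.

The paper is organized as follows. Section \ref{sec:evolution} contains the evolution equations and the barriers, and Section \ref{sec:energy} the energy identities. In Section \ref{sec:control} we pass from energy bounds to pointwise bounds. The three theorems are proved in Sections \ref{sec:proof1}, \ref{sec:proof2} and \ref{sec:proof3}, the last of which also contains the proof of the corollary. The parabolic theory that we need is collected in two appendices.

\section{Evolution equations and barriers}\label{sec:evolution}

By uniformization of the double of $M$, there is a metric $h$ conformal to $g_0$ with area $2\pi$, totally geodesic boundary and Gaussian curvature $\chi$. Unless otherwise indicated, integrals, norms, operators and the outward unit normal $\nu$ refer to $h$, and $\bar f=\frac1{2\pi}\int_Mf$. The one exception is the notation
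\[
\|K\|^2=\int_MK_g^2\,dA_g .
\]
A prime on a function of time denotes $d/dt$. With $g=e^{2u}h$, problem (\ref{flow}) becomes
\begin{equation}\label{eq}
\partial_tu=-K=e^{-2u}(\Delta u-\chi)\ \text{ in } M,\qquad \partial_\nu u=\psi e^u\ \text{ on }\dM .
\end{equation}
We set
\[
a=\sqrt{\frac{A}{2\pi}},\qquad L=\int_{\dM}e^u,\qquad B=\int_{\dM}\psi e^u,\qquad \tilde u=u-\log a .
\]
Jensen's inequality gives $\bar u\le\log a$. By Gauss--Bonnet and Cauchy--Schwarz,
\begin{equation}\label{area}
\tfrac12A'=2\pi aa'=-\int_MK\,dA_g=B-2\pi\chi,\qquad 2\pi(a')^2\le\|K\|^2 .
\end{equation}
Since $\tilde g=e^{2\tilde u}h$ and $dt=a^2d\tau$, we also have
\begin{equation}\label{neq}
\begin{gathered}
\partial_\tau\tilde u=e^{-2\tilde u}(\Delta\tilde u-\chi)+\chi-\frac B{2\pi},\qquad \partial_\nu\tilde u=a\psi e^{\tilde u},\\
\frac{d}{d\tau}\log a=\frac B{2\pi}-\chi .
\end{gathered}
\end{equation}

\subsection{Comparison}
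Fix a smooth function $\rho$ which is positive in the interior of $M$ and satisfies $\rho=0$, $\partial_\nu\rho=-1$ on $\dM$. A \emph{subsolution} satisfies $\partial_tu\le e^{-2u}(\Delta u-\chi)$ and $\partial_\nu u\le\psi e^u$; a \emph{supersolution} satisfies the opposite inequalities. Both are assumed continuous up to the initial time and smooth afterwards.

\begin{lemma}\label{comparison}
Let $u_1$ be a subsolution and $u_2$ a supersolution on $[t_0,t_1]$, with $|u_i|\le m$ and $|\psi|\le\kappa$. Then $I(t)=\int_M(e^{2u_1}-e^{2u_2})_+$ satisfies $I(t)\le Ce^{C(t-t_0)}I(t_0)$, where $C=C(m,\kappa,h)$. In particular, the inequality $u_1\le u_2$ is preserved.
\end{lemma}

\begin{proof}
Let $w=u_1-u_2$, $\mu=\kappa e^m$ and $\phi=e^{-\mu\rho}$. On $\dM$ we have $\partial_\nu\phi=\mu\phi$, and $\partial_\nu w\le\mu w$ where $w>0$. If $\beta$ is a smooth convex function vanishing on $(-\infty,0]$, integration by parts gives
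\[
\int_M\phi\,\beta'(w)\Delta w\le\int_M\beta(w)\Delta\phi+\mu\int_{\dM}\phi\,\big(w\beta'(w)-\beta(w)\big).
\]
Use $\frac12\partial_t(e^{2u_1}-e^{2u_2})\le\Delta w$, and let $\beta'$ increase to the indicator function of $(0,\infty)$. We obtain, for almost every $t$,
\[
\frac12\frac d{dt}\int_M\phi\,(e^{2u_1}-e^{2u_2})_+\le\int_Mw_+\Delta\phi\le C\int_M\phi\,(e^{2u_1}-e^{2u_2})_+ .
\]
Gronwall's inequality finishes the proof.
\end{proof}

\begin{proposition}\label{barrier}
Let $u$ solve (\ref{eq}) with $|\psi|\le\kappa$, where $\kappa\ge1$, and suppose that $|u(\cdot,t_0)|\le m$. There are $C,c>0$, depending only on $\kappa$ and $h$, such that, as long as the solution exists,
\begin{align*}
u&\le2m+C(1+t-t_0)&&\text{for } t\ge t_0,\\
u&\ge-m-C&&\text{for } t_0\le t\le t_0+ce^{-2m}.
\end{align*}
\end{proposition}

\begin{proof}
Let $\lambda=\lambda_0e^{\beta(t-t_0)}$, with constants $\lambda_0\ge1$ and $\beta>0$, and put
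\[
U=\log\frac{\lambda}{2\kappa}-\frac12\log(1+\lambda\rho).
\]
On the boundary $\partial_\nu U=\lambda/2=\kappa e^U$. In the interior $\partial_tU\ge\beta/2$, while
\[
e^{-2U}(\Delta U-\chi)=4\kappa^2\left(\frac{|\nabla\rho|^2}{2(1+\lambda\rho)}-\frac{\Delta\rho}{2\lambda}-\chi\,\frac{1+\lambda\rho}{\lambda^2}\right)
\]
is bounded independently of $\lambda\ge1$. So $U$ is a supersolution for large $\beta=\beta(\kappa,h)$. Since $\frac12\log\lambda-C\le U\le\log\lambda$, the choice $\log\lambda_0=2m+2C$ gives the upper bound.

For the lower bound let $b=e^{-m-\kappa\max\rho}$ and
\[
V=\tfrac12\log\big(b^2-\beta(t-t_0)\big)+\kappa\rho .
\]
Then $V(\cdot,t_0)\le-m$, and $\partial_\nu V=-\kappa\le\psi e^V$ because $e^V\le1$ on $\dM$. For large $\beta$ we have $\frac12\partial_te^{2V}\le-\beta/2\le\Delta V-\chi$. Hence $u\ge V\ge-m-C$ for $t-t_0\le b^2/(2\beta)$.
\end{proof}

\subsection{A cylinder that vanishes in finite time}\label{cylinder}
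Let $M=[-1,1]\times(\mathbb R/\pi\mathbb Z)$, $h=dx^2+d\theta^2$ and $\psi=-1$. Put $b=1-t/5$ and $U=\log b+\frac b2(1-x^2)$ for $0\le t<5$. Then $\partial_\nu U=-b=-e^U$ on $\dM$, and
\[
e^{2U}\partial_tU=-\frac b5\,e^{b(1-x^2)}\Big(1+\frac b2(1-x^2)\Big)\ge-\frac{3e}{10}\,b\ge-b=\Delta U .
\]
So $U$ is a supersolution which tends to $-\infty$ as $t\to5$. By Lemma \ref{comparison}, the flow starting at $g_0=e^{1-x^2}h$ has $T\le5$. This metric is rotationally symmetric, with $R_{g_0}>0$ and $k_{g_0}=-1$.

\section{Monotonicity of the Liouville energy on surfaces with boundary}\label{sec:energy}

The Liouville energy and its scale invariant version are
\[
E(u)=\frac12\|\nabla u\|_2^2+2\pi\chi\bar u,\qquad J(u)=E(\tilde u)=E(u)-2\pi\chi\log a .
\]
We shall also use
\[
F=E-B,\qquad P=B-J=-F+2\pi\chi\log a,\qquad D=\int_M(K_{\tilde g}-\chi)^2\,dA_{\tilde g}.
\]

\begin{proposition}\label{monotonicity}
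Along (\ref{eq}),
\begin{align}
F'&=-\|K\|^2-\int_{\dM}(\partial_t\psi)e^u,\label{dF}\\
\frac{dP}{d\tau}&=D-\chi B+a^2\int_{\dM}(\partial_t\psi)e^u .\label{dP}
\end{align}
\end{proposition}

\begin{proof}
Integration by parts gives $E'=\int_M(\chi-\Delta u)\partial_tu+\int_{\dM}\psi e^u\partial_tu$, and (\ref{dF}) follows. By (\ref{dF}) and (\ref{neq}),
\[
\frac{dP}{d\tau}=a^2\|K\|^2+\chi B-2\pi\chi^2+a^2\int_{\dM}(\partial_t\psi)e^u .
\]
Expanding the square in $D$ and using Gauss--Bonnet, $D=a^2\|K\|^2+2\chi B-2\pi\chi^2$. This gives (\ref{dP}).
\end{proof}

\subsection{Classical inequalities}
The Moser--Trudinger inequality and its trace version (see \cite{Cherrier}) provide a constant $C_0$ such that
\begin{equation}\label{MT}
\int_Me^f+\int_{\dM}e^f\le C_0\exp\big(\bar f+C_0\|\nabla f\|_2^2\big),\qquad f\in H^1(M).
\end{equation}
Consequently, if $f_n\rightharpoonup f$ in $H^1$, then $e^{f_n}\to e^f$ in $L^p(M)$ and $L^p(\dM)$ for all $p<\infty$.

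Suppose that $\chi=1$. We identify $(M,h)$ with the unit hemisphere $\{x_3\ge0\}$ and, by stereographic projection, with the unit disk $\mathbb D$. Let $\G$ be its M\"obius group. For other surfaces we let $\G=\{\mathrm{id}\}$. Define $u^\Phi$ by $\Phi^*(e^{2u}h)=e^{2u^\Phi}h$. The quantities $A$, $L$ and $E$ are invariant under $u\mapsto u^\Phi$ (see \cite{Onofri,OPS}). If $u$ solves (\ref{eq}), then so does $u^\Phi$, with boundary data $\psi\circ\Phi$. A sequence that leaves every compact subset of $\G$ has a subsequence converging pointwise, off one boundary point, to a constant $p\in\dM$.

Call $v$ \emph{balanced} if $\int_Mx_ie^{2v}=0$ for $i=1,2$, and \emph{boundary balanced} if $\int_{\dM}x_ie^v=0$ for $i=1,2$. By Hersch's degree argument \cite{Hersch}, either condition can be achieved by passing to some $v^\Phi$. We need the following two inequalities:
\begin{align}
\log\Big(\frac1{2\pi}\int_Me^{2v}\Big)&\le\frac{\alpha}{2\pi}\|\nabla v\|_2^2+2\bar v+C,\label{onofri}\\
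\log\Big(\frac1{2\pi}\int_{\partial\mathbb D}e^f\,d\theta\Big)&\le\frac{\beta}{4\pi}\|\nabla f\|_2^2+\frac1{2\pi}\int_{\partial\mathbb D}f\,d\theta .\label{LM}
\end{align}
By even reflection, (\ref{onofri}) holds with $\alpha=1$, $C=0$ for all $v$ (Onofri \cite{Onofri}), and with $\alpha=\frac34$ and a universal $C$ for balanced $v$ (Aubin \cite{Aubin}). Inequality (\ref{LM}) holds with $\beta=1$ for all $f$ (Lebedev--Milin), and with $\beta=\frac12$ for boundary balanced $f$ (Osgood, Phillips and Sarnak \cite{OPS}; see also \cite{Widom}).

\begin{lemma}\label{coercive}
On every surface $J\ge0$. On the disk:
\begin{enumerate}
\item[(a)] if $v$ is balanced, has area $2\pi$ and $J(v)\le\Lambda$, then $\|v\|_{H^1}\le C(\Lambda)$;
\item[(b)] $L\le Ce^{E/2\pi}$;
\item[(c)] if $E(u)\le\Lambda$ and $L\ge1/\Lambda$, then $\|u^\Phi\|_{H^1}\le C(\Lambda)$ for some $\Phi\in\G$.
\end{enumerate}
\end{lemma}

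\begin{proof}
The inequality $J\ge0$ follows from $\bar u\le\log a$ if $\chi\le0$, and from (\ref{onofri}) if $\chi=1$. In (a), Aubin's inequality gives $\frac18\|\nabla v\|_2^2\le J+C$, and then $2\pi\bar v=J-\frac12\|\nabla v\|_2^2$ is bounded.

Write $h=e^{2\sigma}|dz|^2$ with $\sigma=\log\frac2{1+|z|^2}$, and let $f=u+\sigma$. We have $\Delta\sigma=-1$ in $M$, and $\sigma=0$, $\partial_\nu\sigma=-1$ on $\dM$. Therefore
\[
\frac12\|\nabla f\|_2^2+\int_{\partial\mathbb D}f\,d\theta=E(u)+\frac12\|\nabla\sigma\|_2^2 .
\]
So (\ref{LM}) reads $2\pi\log L+\frac{1-\beta}2\|\nabla f\|_2^2\le E+C$, and $\beta=1$ gives (b). For (c) we may assume that $u$ is boundary balanced. Then $\beta=\frac12$ bounds $\|\nabla f\|_2$. As $E$ is bounded below by (b), the displayed identity bounds $\int_{\partial\mathbb D}f\,d\theta$ as well.
\end{proof}

\section{Controlling the conformal factor}\label{sec:control}

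\subsection{Estimates at a fixed time}
If $e^{2v}h$ has curvatures $K$ and $k$, then
\begin{equation}\label{weak}
\int_M\langle\nabla v,\nabla\phi\rangle=\int_M(Ke^{2v}-\chi)\phi+\int_{\dM}ke^v\phi\qquad\text{for all }\phi\in H^1 .
\end{equation}

\begin{lemma}\label{elliptic}
Consider smooth metrics $e^{2v}h$ with $\|v\|_{H^1}\le\Lambda$ and $|k|\le\Lambda$.
\begin{enumerate}
\item[(a)] They satisfy $\|v\|_{C^{1/3}}\le C(\Lambda)(1+\|K\|)$.
\item[(b)] Let $v_n$ be a sequence of them. Suppose that $\int_M(K_n-K_*)^2e^{2v_n}\to0$ for a constant $K_*$, and that $k_n$ converges almost everywhere to a smooth function $k_*$. Then a subsequence converges in $H^1$ to a smooth $v$ such that $e^{2v}h$ has curvatures $K_*$ and $k_*$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (\ref{MT}), $\|Ke^{2v}\|_{3/2}\le\|K\|\,\|e^v\|_6\le C\|K\|$ and $\|ke^v\|_{L^2(\dM)}\le C$. Part (a) follows from the $W^{1,3}$ estimate for the Neumann problem (\ref{weak}) and the embedding $W^{1,3}\subset C^{1/3}$.

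In (b), pass to a subsequence with $v_n\rightharpoonup v$. The right-hand side of (\ref{weak}) then converges strongly in $(H^1)^*$. So $v_n\to v$ in $H^1$, and $v$ solves (\ref{weak}) with $K_*$ and $k_*$. It is smooth by elliptic regularity.
\end{proof}

The next inequality is the source of exponential convergence.

\begin{proposition}\label{stability}
Let $M$ be a disk, and let $e^{2v}h$ be a smooth metric of area $2\pi$ with $J(v)\le\Lambda$. Then $J(v)\le C(\Lambda)\big(D+\max_{\dM}k^2\big)$.
\end{proposition}

\begin{proof}
We may assume that $v$ is balanced, so that $\|v\|_{H^1}\le C$. Since $\bar v\le0$, we have $J\le\frac12\|v\|_{H^1}^2$. If the claim fails, there are therefore such functions $v_n$ with
\[
\sqrt{D_n}+\max|k_n|=o(\sigma_n),\qquad 0<\sigma_n:=\|v_n\|_{H^1}\le C .
\]
By Lemma \ref{elliptic}(b), a subsequence converges in $H^1$ to a balanced $v$ with $K=1$ and $k=0$. Its even extension defines a conformal metric of curvature one on the sphere, so $e^v=\sqrt{1-|p|^2}/(1-p\cdot x)$ for some $|p|<1$. All first moments of $e^{2v}$ on the sphere vanish, which forces $p=0$. Thus $\sigma_n\to0$.

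By (\ref{MT}), $\|e^{2v_n}-1-2v_n\|_2\le C\sigma_n^2$. Dividing (\ref{weak}) by $\sigma_n$, we find that $z_n=v_n/\sigma_n$ satisfies
\[
\int_M\langle\nabla z_n,\nabla\phi\rangle-2\int_Mz_n\phi=o(1)\|\phi\|_{H^1}.
\]
Hence a subsequence converges strongly in $H^1$ to a nonzero solution of $\Delta z+2z=0$, $\partial_\nu z=0$. Such a $z$ is a linear combination of $x_1$ and $x_2$. But $\int_Mx_i(e^{2v_n}-1)=0$ gives $\int_Mx_iz=0$ for $i=1,2$, a contradiction.
\end{proof}

\subsection{Estimates along the flow}
The following proof combines the barriers with a logarithmic estimate of Brezis--Gallou\"et type \cite{BG}.

\begin{proposition}\label{regularity}
Let $0<\delta_0\le1$, and let $u$ be a smooth solution of (\ref{eq}) on $[t_1-\delta_0,t_1]$ with $\|u(t)\|_{H^1}\le\Lambda$ and $|\psi|+|\partial_t\psi|\le\Lambda$. Then $|u(\cdot,t_1)|\le C(\Lambda,\delta_0)$. All derivatives of $u$ at time $t_1$ are bounded in terms of $\Lambda$, $\delta_0$ and bounds on the derivatives of $\psi$.
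\end{proposition}

\begin{proof}
By (\ref{dF}) and (\ref{MT}), $\int\|K\|^2dt\le C$. Given $0<\delta\le\delta_0$, choose $t_0\in[t_1-\delta,t_1]$ at which $\|K\|^2\le C/\delta$. Lemma \ref{elliptic}(a) gives $\|u(t_0)\|_{C^{1/3}}\le C\delta^{-1/2}$.

Let $m=\max|u(t_0)|$. Then $|u(t_0)|\ge m-1$ on a metric ball of radius $c\delta^{3/2}$, so
\[
c\,\delta^3e^{12m}\le\int_Me^{12|u(t_0)|}\le C .
\]
Hence $e^{-2m}\ge c\,\delta^{1/2}$, with $c$ independent of $\delta$. The bounds of Proposition \ref{barrier} thus hold for a time $c\,\delta^{1/2}$ after $t_0$. Fix $\delta$ so small that this exceeds $\delta$. This bounds $u(t_1)$.

The same argument, with $\delta_0/2$ in place of $\delta_0$, bounds $u$ on $[t_1-\delta_0/2,t_1]$. The derivative bounds now follow from (P2) in Appendix \ref{app:existence}.
\end{proof}

\begin{corollary}\label{rescaled}
Assume that $\psi$ and each of its derivatives are bounded on $\dM\times[0,T)$, that $a\to0$ as $t\to T$, and that $\tilde u$ is bounded in $H^1$ for $t$ near $T$. Then $\tau\to\infty$. For large $\tau$ we have $|B|\le Ca$, and $\tilde u$ and each of its derivatives in space and in $\tau$ are bounded.
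\end{corollary}

\begin{proof}
We have $B=a\int_{\dM}\psi e^{\tilde u}=O(a)$, so $|(a^2)'|\le C_1$ for some $C_1\ge1$. If $T<\infty$, this gives $a^2\le C_1(T-t)$, whence $\tau\to\infty$. If $T=\infty$, that conclusion is clear.

For $t_1$ near $T$ put $a_1=a(t_1)$. The function $u(\cdot,t_1+a_1^2s)-\log a_1$ solves (\ref{eq}) in the time variable $s$, with boundary data $a_1\psi(\cdot,t_1+a_1^2s)$. For $-1/(2C_1)\le s\le0$ we have $|a^2/a_1^2-1|\le\frac12$, so this function is bounded in $H^1$. Proposition \ref{regularity} bounds $\tilde u(t_1)$ in every $C^j(M)$. The derivatives in $\tau$ are then bounded by differentiating (\ref{neq}).
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof1}

\begin{proposition}\label{extinction}
If $T<\infty$, then $\chi\ge0$ and $A(t)\to0$ as $t\to T$. Furthermore, $E\le C$ and $L\le Ca^\epsilon$ on $[T/2,T)$ for some $\epsilon\in(0,1]$.
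\end{proposition}

\begin{proof}
By Proposition \ref{barrier}, $u\le C$ on $M\times[0,T)$. Hence $L$ and $B$ are bounded, and $A$ has a limit as $t\to T$ by (\ref{area}). From (\ref{dF}) we get $E\le C$ on $[T/2,T)$, that is,
\begin{equation}\label{grad}
\|\nabla u\|_2^2\le C-4\pi\chi\bar u .
\end{equation}
The mean $\bar u$ cannot be bounded below. Otherwise $u$ would be bounded in $H^1$, hence bounded by Proposition \ref{regularity}, and the solution would extend past $T$. For $\chi<0$, (\ref{grad}) does bound $\bar u$ from below, so $\chi\ge0$.

Choose $\theta\in(0,1]$ so small that $\epsilon=\theta(1-4\pi\chi C_0\theta)$ is positive. Using in turn $u\le C$, (\ref{MT}) and (\ref{grad}),
\[
A+L\le C\int_Me^{\theta u}+C\int_{\dM}e^{\theta u}\le C\exp\big(\theta\bar u+C_0\theta^2\|\nabla u\|_2^2\big)\le Ce^{\epsilon\bar u}.
\]
Since $\bar u$ is unbounded below, the limit of $A$ is zero. Since $\bar u\le\log a$, we also get $L\le Ca^\epsilon$.
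\end{proof}

\subsection{The case $\chi=0$}
Here the theorem follows from Proposition \ref{extinction} and the next result, in which we allow $T=\infty$ for later use.

\begin{proposition}\label{flatcase}
Let $\chi=0$, and let $\psi$ and each of its derivatives be bounded on $\dM\times[0,T)$. If $a\to0$ and $E$ stays bounded as $t\to T$, then $\tau\to\infty$ and
\[
\|\tilde u\|_{C^j}\le C_ja,\qquad 2\pi a'=\int_{\dM}\psi+O(a).
\]
\end{proposition}

\begin{proof}
The norm $\|\nabla\tilde u\|_2$ is bounded and $\int_Me^{2\tilde u}=2\pi$. By (\ref{MT}) and Jensen's inequality, $\tilde u$ is bounded in $H^1$, so Corollary \ref{rescaled} applies. Let
\[
S=\int_M\tilde ue^{2\tilde u}=\int_M\Big(\tilde ue^{2\tilde u}-\tfrac12(e^{2\tilde u}-1)\Big).
\]
As $\tilde u$ is bounded, $S$ is comparable to $\|\tilde u\|_2^2$. The Poincar\'e inequality for $e^{2\tilde u}-1$ gives $\|\tilde u\|_{H^1}\le C\|\nabla\tilde u\|_2$. By (\ref{neq}) and the trace inequality, for large $\tau$,
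\[
\frac{dS}{d\tau}=\int_M\tilde u\,\partial_\tau e^{2\tilde u}=-2\|\nabla\tilde u\|_2^2+2a\int_{\dM}\psi e^{\tilde u}\tilde u-\frac B\pi S\le-cS+Ca^2 .
\]
Since $\frac d{d\tau}\log a\to0$, we get $\frac d{d\tau}(S/a^2)\le-\frac c2S/a^2+C$ for large $\tau$. Thus $\|\tilde u\|_2\le Ca$.

Now regard (\ref{neq}) as a linear Neumann problem for the operator $\partial_\tau-e^{-2\tilde u}\Delta$. Its coefficient is bounded with all derivatives, and its data $-B/2\pi$ and $a\psi e^{\tilde u}$ are $O(a)$ with all derivatives. Linear estimates on $\tau$-intervals of length one give $\|\tilde u\|_{C^j}\le C_ja$. Finally, $2\pi a'=\int_{\dM}\psi e^{\tilde u}$ by (\ref{area}).
\end{proof}

\subsection{The disk}

\begin{proposition}\label{convergence}
If $\chi=1$ and $T<\infty$, then $\tau\to\infty$ and $\log a=-\tau+O(1)$. There are $\gamma>0$ and a metric $g_\infty$ with $K=1$ and $k=0$ such that $\|\tilde g-g_\infty\|_{C^j}=O(e^{-\gamma\tau})$ for every $j$.
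\end{proposition}

\begin{proof}
By Proposition \ref{extinction}, $|B|\le Ca^\epsilon\to0$. So $A'\to-4\pi$ and $\tau\to\infty$. The last equation of (\ref{neq}) gives first $a\le Ce^{-\tau/2}$, and then $\log a=-\tau+O(1)$. Now (\ref{dP}) yields
\begin{equation}\label{almost}
\frac d{d\tau}(J-B)\le-D+Ce^{-\epsilon\tau}.
\end{equation}
In particular $J$ is bounded. Since $k_{\tilde g}=a\psi$, Proposition \ref{stability} gives $D\ge cJ-Ca^2$. Therefore
\[
\frac d{d\tau}(J-B)\le-c(J-B)+Ce^{-\epsilon\tau}.
\]
As $J-B\ge-Ce^{-\epsilon\tau}$, it follows that $|J-B|$ decays exponentially. By (\ref{almost}), so does $\int_\tau^{\tau+1}D$.

The function $-\partial_\tau\tilde u$ is the difference between $K_{\tilde g}$ and its $\tilde g$-average, so $\|\partial_\tau e^{\tilde u}\|_2^2\le D$. Hence $e^{\tilde u}$ converges exponentially fast in $L^2$.

Choose $\Phi_\tau\in\G$ such that $v_\tau=\tilde u^{\Phi_\tau}$ is balanced. By Lemma \ref{coercive}(a), $v_\tau$ is bounded in $H^1$, and so $e^{2v_\tau}$ is bounded in $L^2$. Suppose that $\Phi_{\tau_n}\to p\in\dM$ almost everywhere for some $\tau_n\to\infty$. Then, for continuous $f$,
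\[
\int_Mfe^{2\tilde u(\tau_n)}=\int_M(f\circ\Phi_{\tau_n})\,e^{2v_{\tau_n}}\longrightarrow2\pi f(p).
\]
This is impossible, because $e^{2\tilde u}$ converges in $L^1$. So $\Phi_\tau$ stays in a compact subset of $\G$ for large $\tau$, and $\tilde u$ is bounded in $H^1$.

By Corollary \ref{rescaled}, $\tilde u$ is bounded in every $C^j$. Interpolation gives convergence in every $C^j$, with half the exponent of the $L^2$ convergence. The limit has $K=1$ by the decay of $\int_\tau^{\tau+1}D$, and $k=0$ because $a\psi\to0$.
\end{proof}

\noindent{\bf Finishing the proof of Theorem \ref{main}.}
It remains to prove the expansion in (i), which implies (\ref{rate}). We may take $h=g_\infty$. Put
\[
b=\sqrt{2(T-t)}=e^{-s},\qquad U=u-\log b .
\]
Since $B=O(a)$, (\ref{area}) gives $a^2=b^2+O(b^3)$. Thus $s=\tau+O(1)$ and $U=\tilde u+O(b)$. Equation (\ref{eq}) becomes
\begin{gather*}
\partial_sU-\Delta U-2U=(e^{-2U}-1)\Delta U+1-2U-e^{-2U},\\
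\partial_\nu U=e^{-s}\,\psi\big(\cdot,T-\tfrac12e^{-2s}\big)\,e^U .
\end{gather*}
Write $f=O_*(e^{-\gamma s})$ if $f$ and each of its derivatives in space and in $s$ are $O(e^{-\gamma s})$. By Proposition \ref{convergence} and the equation, $U=O_*(e^{-\gamma s})$ for some $\gamma\in(0,1]$.

The interior right-hand side is quadratic, hence $O_*(e^{-2\gamma s})$, and the boundary term is $O_*(e^{-s})$. Lemma \ref{linear} improves $\gamma$ to $\min\{2\gamma,1\}$. After finitely many steps, $U=O_*(e^{-s})$.

The function $\xi$ exists and is unique, because $3$ is not a Neumann eigenvalue of the hemisphere. The operator $\partial_s-\Delta-2$ annihilates $e^{-s}\xi$. So both the interior and the boundary data of $U-e^{-s}\xi$ are $O_*(e^{-2s})$, and Lemma \ref{linear} gives $U=b\xi+O_*(b^2)$. Since $g=b^2e^{2U}g_\infty$, the theorem is proved. \hfill$\Box$

\section{Proof of Theorem \ref{main2}}\label{sec:proof2}

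In this section $\psi\not\equiv0$ does not depend on time, so $F'=-\|K\|^2$.

\subsection{Criteria for expansion and for extinction}
The next two lemmas are in the spirit of the potential well method of Payne and Sattinger \cite{PS}.

\begin{lemma}\label{expansion}
The following are equivalent: {\rm(1)} case {\rm(III)} holds; {\rm(2)} $a$ is unbounded; {\rm(3)} $P(t_1)>4\pi$ for some $t_1\in(0,T)$.
\end{lemma}

\begin{proof}
Clearly (1) implies (2). Assume (3). By (\ref{area}),
\[
P'=\|K\|^2+2\pi\chi\frac{a'}a\ge\frac{a'}a\,(2\pi aa'+2\pi\chi)=B\,\frac{a'}a .
\]
As long as $P>4\pi$, we have $B=P+J\ge P$ and $2\pi aa'\ge P-2\pi\ge P/2$. Then $P'\ge Pa'/a>0$. So $P>4\pi$ persists, $P/a$ is nondecreasing, and $a'\ge P/(4\pi a)\ge c>0$ for $t\ge t_1$. By Theorem \ref{main}, $T=\infty$. This proves (1).

Now assume (2), so that $T=\infty$. Let $\Lambda=2\pi|\chi|+1$. We claim that there is $a_0\geq1$ such that
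\begin{equation}\label{claim}
t\ge1\ \text{ and }\ a\|K\|\le\Lambda\quad\Longrightarrow\quad a\le a_0 .
\end{equation}
At such times $\int_M|K|\,dA_g\le\sqrt{2\pi}\,\Lambda$. Hence $|B|\le C$ and $E=F+B\le C$. If $\chi=1$, the claim follows from $2\pi\log a\le E$. If $\chi\le0$, take for $\phi$ in (\ref{weak}) a smooth extension of $\psi$. With Jensen's inequality and the trace inequality, this gives
\[
c\exp\big(\bar u-C\|\nabla u\|_2\big)\le\int_{\dM}\psi^2e^u\le C(1+\|\nabla u\|_2).
\]
So $\bar u\le C(1+\|\nabla u\|_2)$. On the other hand, $E\le C$ means $\|\nabla u\|_2^2\le C+4\pi|\chi|\bar u$. These two inequalities bound $\|\nabla u\|_2$ and $\bar u$ from above, and (\ref{MT}) proves (\ref{claim}).

When $t\geq1$ and $a>a_0$, we therefore have $-F'=\|K\|^2\ge\Lambda\|K\|/a\ge\Lambda|a'|/a$. So $F+\Lambda\log^+(a/a_0)$ is nonincreasing for $t\ge1$. It follows that $P=-F+2\pi\chi\log a\ge\log a-C$ whenever $t\geq1$ and $a\ge a_0$. This gives (3).
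\end{proof}

\begin{lemma}\label{well}
On the disk there is $N$, depending only on $\max|\psi|$, such that $T<\infty$ if and only if $E(t_1)<-N$ for some $t_1\in(0,T)$.
\end{lemma}

\begin{proof}
If $T<\infty$, then $E=J+2\pi\log a\to-\infty$ by Theorem \ref{main}. Conversely, use Lemma \ref{coercive}(b) to choose $N$ such that $|B|\le1$ whenever $E\le-N+2$. If $E(t_1)<-N$, then $F<-N+1$ for $t\ge t_1$, so $E=F+B$ never reaches $-N+2$. Hence $A'\le2-4\pi$ for $t\ge t_1$, and $T<\infty$.
\end{proof}

\subsection{A criterion for convergence}
We use Simon's method \cite{Simon}, with the following form of the \L ojasiewicz--Simon inequality \cite{FM}. Let $u_*$ be a critical point of a real analytic function $F$ on a Hilbert space $X$, and suppose that the Hessian at $u_*$ is a Fredholm operator $X\to X^*$ of index zero. Then there are $\sigma,C>0$ and $\theta\in(0,\frac12]$ such that
\begin{equation}\label{LS}
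|F(v)-F(u_*)|^{1-\theta}\le C\|dF(v)\|_{X^*}\qquad\text{for }\|v-u_*\|_X\le\sigma .
\end{equation}
This applies to our functional $F$ on $X=H^1(M)$. Indeed, (\ref{MT}) implies $\|f\|_{L^p(\dM)}\le Cp\|f\|_{H^1}$, so the Taylor series of $B$ converges near each point. The Hessian is a compact perturbation of the Riesz isomorphism. The critical points are the stationary solutions of (\ref{eq}), that is, the flat conformal metrics with $k=\psi$.

\begin{lemma}\label{simon}
Let $T=\infty$. Suppose that $u(t_n)^{\Phi_n}$ converges in $H^1$ to a stationary solution $u_*$, where $t_n\to\infty$, $\Phi_n\in\G$ and $\psi\circ\Phi_n=\psi$. Then $u(t)$ converges smoothly to a stationary solution.
\end{lemma}

\begin{proof}
Each $u_n=u^{\Phi_n}$ solves (\ref{eq}) and has the same energy $F(t)$, which decreases to $F_*=F(u_*)$. We may assume that $F>F_*$ at all times, since otherwise $u$ is eventually stationary. We have $dF(u_n)\phi=\int_MK\phi\,e^{2u_n}$, so $\|dF(u_n)\|_{X^*}\le C\|K\|$ as long as $\|u_n-u_*\|_{H^1}\le\sigma$. During that time (\ref{LS}) gives
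\begin{equation}\label{length}
\|\partial_te^{u_n}\|_2=\|K\|\le-C\frac d{dt}(F-F_*)^\theta .
\end{equation}
Suppose that for all large $n$ there is a first time $s_n>t_n$ with $\|u_n(s_n)-u_*\|_{H^1}=\sigma$. Integrating (\ref{length}), we see that $e^{u_n(s_n)}\to e^{u_*}$ in $L^2$. Hence $u_n(s_n)\rightharpoonup u_*$ in $H^1$. The terms $\bar u$ and $B$ in $F$ are weakly continuous and $F(s_n)\to F_*$, so the Dirichlet integrals converge too. The convergence is thus strong, a contradiction.

So some $u_n$ remains in the ball of radius $\sigma$ for all $t\ge t_n$. By (\ref{length}), $e^{u_n(t)}$ converges in $L^2$, and by Proposition \ref{regularity}, $u_n(t)$ converges smoothly. The limit is flat because $\int^\infty\|K\|^2dt<\infty$. The same then holds for $u$.
\end{proof}

\subsection{Solutions of bounded area}
The three cases of the theorem are mutually exclusive. If $T<\infty$, then (I) holds by Theorem \ref{main}. If $a$ is unbounded, then (III) holds by Lemma \ref{expansion}. Assume from now on that $T=\infty$ and that $a$ is bounded.

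Then $E$ is bounded below. This follows from Lemma \ref{well} if $\chi=1$, and from $E\ge2\pi\chi\log a$ if $\chi\le0$. By (\ref{area}),
\[
F(t)\ge\int_t^{t+1}F=\int_t^{t+1}E-2\pi\chi-\tfrac12\big(A(t+1)-A(t)\big)\ge-C .
\]
So $F$ has a finite limit $F_\infty$. Since $\|\partial_te^u\|_2=\|K\|$, we obtain
\begin{equation}\label{slow}
\int_1^\infty\|K\|^2dt<\infty,\qquad \lim_{t\to\infty}\ \sup_{|t'-t|\le1}\|e^{u(t')}-e^{u(t)}\|_2=0 .
\end{equation}
The last norm is unchanged when $u$ is replaced by $u^\Phi$.

Call a sequence $t_n\to\infty$ \emph{good} if $\|K(t_n)\|\to0$. By (\ref{slow}), we can select a good sequence from any sequence of intervals of fixed length that tends to infinity. Along a good sequence, $B\to2\pi\chi$ and $E\to F_\infty+2\pi\chi$. Lemmas \ref{elliptic}(b) and \ref{simon} show:
\begin{enumerate}
\item[($*$)] If $u$ is bounded in $H^1$ along some good sequence, then the first alternative of (II) holds.
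\end{enumerate}

\medskip\noindent\emph{The case $\chi<0$.}
Along a good sequence $E$ is bounded and $\bar u\le\log a\le C$. This bounds $u$ in $H^1$, and ($*$) applies.

\medskip\noindent\emph{The case $\chi=0$.}
If $a\not\to0$, then by (\ref{slow}) there is a good sequence along which $a\ge c>0$. Along it $\|\nabla u\|_2$ is bounded, hence so is $\bar u$ by (\ref{MT}), and ($*$) applies.

If $a\to0$, we use the bound $|B|\le Cae^{CE}$, which follows from (\ref{MT}). It shows that $E=F+B$ cannot equal $F_\infty+1$ at large times. As $E\to F_\infty$ along a good sequence, $E<F_\infty+1$ for all large $t$. Proposition \ref{flatcase} now gives (I).

\medskip\noindent\emph{The case $\chi=1$.}
Along a good sequence we eventually have $L\ge\pi/\max|\psi|$ and $E\le F_\infty+2\pi+1$. By Lemmas \ref{coercive}(c) and \ref{elliptic}(a), there are $\Phi_n\in\G$ such that $v_n=u(t_n)^{\Phi_n}$ satisfies
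\[
\|v_n\|_{H^1}+\max|v_n|\le m\qquad\text{for large } n,
\]
where $m$ does not depend on the sequence. If $\psi$ is constant, Lemmas \ref{elliptic}(b) and \ref{simon} give the first alternative of (II). If $\Phi_n$ has a convergent subsequence for some good sequence, then ($*$) applies. Assume that neither is the case.

Let $t_n'\to\infty$ be arbitrary, and let $\delta=\min\{1,ce^{-2m}\}$, with $c$ as in Proposition \ref{barrier}. Choose a good sequence $t_n\in[t_n'-\delta,t_n'-\delta/2]$. After passing to a subsequence, $\Phi_n\to p\in\dM$ off one point, so $\psi\circ\Phi_n\to\psi(p)$ almost everywhere. By Lemma \ref{elliptic}(b), we may assume that $v_n\to v$ in $H^1$, where $e^{2v}h$ is flat and has constant geodesic curvature $\psi(p)$.

By Gauss--Bonnet, $\psi(p)>0$, and the holomorphic developing map of this metric sends $\dM$ once around a circle of radius $r=1/\psi(p)$. By the argument principle, it is an isometry onto a round disk. So $v^\Psi=w_r$ for some $\Psi\in\G$, where $e^{2w_r}h=r^2|dz|^2$. The identity
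\[
E(w_1)+2\pi\log r=E(v)=F_\infty+2\pi
\]
shows that $r$ is independent of all choices.

By Proposition \ref{barrier}, the solutions $u^{\Phi_n}$ are uniformly bounded on $[t_n,t_n']$. The H\"older estimate in (P2) does not involve derivatives of the boundary data, so the functions $u(t_n')^{\Phi_n}$ are equicontinuous. By (\ref{slow}) they converge uniformly to $v$. Since $t_n'$ was arbitrary,
\[
\inf_{\Phi\in\G}\ \max_M|u(t)^\Phi-w_r|\longrightarrow0\qquad\text{as } t\to\infty .
\]
This is the second alternative of (II), and the theorem is proved. \hfill$\Box$

\section{Proof of Theorem \ref{main3}}\label{sec:proof3}

The threshold is sharp because solutions in case (II) cannot be ordered.

\begin{lemma}\label{unordered}
Let $M$ be a disk, and let $u_1,u_2$ be solutions with the same time independent boundary data, both in case {\rm(II)}. If $u_1(\cdot,0)\le u_2(\cdot,0)$, then $u_1=u_2$.
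\end{lemma}

\begin{proof}
Suppose that the initial data differ. The function $w=u_2-u_1$ is nonnegative by Lemma \ref{comparison}, and it solves a linear parabolic problem with a Robin boundary condition. By the strong maximum principle and Hopf's lemma, $w>0$ for $t>0$. Define
\[
q=\log(1-e^{-w}),\qquad Q=e^w+w+q .
\]
As functions of $w$, these satisfy
\[
\frac{dq}{dw}=\frac1{e^w-1},\qquad \frac{d^2q}{dw^2}\le-\Big(\frac{dq}{dw}\Big)^2,\qquad \frac{dQ}{dw}=\frac{e^{2w}}{e^w-1}.
\]
Let the subscript $i$ refer to $g_i=e^{2u_i}h$. From (\ref{eq}),
\[
\partial_\nu q=\psi e^{u_1},\qquad \Delta w=e^{2u_1}\big(e^{2w}\partial_tw-(e^{2w}-1)K_1\big).
\]
Therefore
\[
B_1=\int_M\Delta q\le\int_M\big(\partial_tQ-(e^w+1)K_1\big)\,dA_1-\|\nabla q\|_2^2 .
\]
Let $\mu(t)$ be the average of $Q$ with respect to $g_1(t)$. Using $B_1+\int_MK_1\,dA_1=2\pi$, we get
\begin{align*}
A_1\mu'&=\int_M\partial_tQ\,dA_1-2\int_M(Q-\mu)K_1\,dA_1\\
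&\ge2\pi+\|\nabla q\|_2^2+\int_M\big(e^w-2(Q-\mu)\big)K_1\,dA_1 .
\end{align*}

We have $0<w\le e^w$ and $\int_Me^{2w}dA_1=A_2\le C$. In case (II) the metrics $g_1(t)$ are uniformly equivalent to $h$ up to diffeomorphisms, so they satisfy a uniform Poincar\'e inequality. We apply it to $q$, whose Dirichlet integral is conformally invariant, and find $\|Q-\mu\|_{L^2(g_1)}\le C(1+\|\nabla q\|_2)$. Thus
\[
A_1\mu'\ge2\pi+\|\nabla q\|_2^2-C\|K_1\|\,(1+\|\nabla q\|_2)\ge\pi-C\|K_1\|^2 .
\]
Since $A_1$ has a finite positive limit, (\ref{slow}) gives $\mu\to\infty$. But $Q\le2e^w$, so $\mu\le2\sqrt{A_2/A_1}\le C$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
If $\psi\le0$, then $A'\le-4\pi$, so $T<\infty$. Suppose that $\max\psi>0$. Let $S_{\rm I}$ and $S_{\rm III}$ be the sets of $\lambda>0$ for which the solution starting at $\lambda g_0$ is in case (I) and (III), respectively. Both are open, by Lemmas \ref{expansion} and \ref{well} and Proposition \ref{wellposed}(b).

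Consider two solutions with $u_1(\cdot,0)\le u_2(\cdot,0)$. Then $A_1\le A_2$ as long as both exist. By Theorem \ref{main}, $T_2<\infty$ implies $T_1\le T_2$. It follows that case (I) passes from $u_2$ to $u_1$, and that case (III) passes from $u_1$ to $u_2$.

The energy $E$ of $\lambda g_0$ tends to $-\infty$ as $\lambda\to0$. So $S_{\rm I}\neq\emptyset$, by Lemma \ref{well} and Proposition \ref{wellposed}(a). Next choose a smooth $f$ with $B(f)>0$. For a large constant $c$,
\[
P(f+c)=e^cB(f)-J(f)>4\pi .
\]
The solution starting at $f+c$ is in case (III), by Lemma \ref{expansion} and Proposition \ref{wellposed}(a). By comparison, $S_{\rm III}$ contains all large $\lambda$.

Hence $S_{\rm I}=(0,\lambda_*)$ and $S_{\rm III}=(\lambda^*,\infty)$, with $0<\lambda_*\le\lambda^*<\infty$. By Theorem \ref{main2}, case (II) holds on $[\lambda_*,\lambda^*]$. By Lemma \ref{unordered}, $\lambda_*=\lambda^*$.
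\end{proof}

\noindent{\bf Remark.} The second alternative of (II) does occur. Let $\psi=2+\cos\theta$ on $\partial\mathbb D$. If $u$ were stationary, differentiating $F(u^\Phi)$ along the M\"obius flow generated by $\sin\theta\,\partial_\theta$ would give the Kazdan--Warner type identity $\int_{\dM}e^u\sin^2\theta=0$, which is absurd. So the solution at $\lambda_*$ must follow the second alternative. Its convergence cannot hold in $C^1(M)$, since that would force $\psi$ to be constant.

\begin{proof}[Proof of Corollary \ref{cor}]
(a) The solution is a subsolution of the problem with boundary data $k_{g_0}$. By Lemma \ref{comparison} and Theorem \ref{main}, it is enough to show that $T<\infty$ when $\psi=k_{g_0}$. This is clear if $\psi\equiv0$. Otherwise we use Theorem \ref{main2}. The function $u(\cdot,0)$ is a time independent supersolution, so $u(\cdot,t)\le u(\cdot,0)$, which excludes (III). Since $g_0$ is not flat, $u(\cdot,s)\ne u(\cdot,0)$ for some $s>0$. Lemma \ref{unordered}, applied to $u(\cdot,s+t)$ and $u(\cdot,t)$, excludes (II).

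(b) Here $P\le0$, so (III) is excluded by Lemma \ref{expansion}. If $\chi<0$, only the first alternative of (II) remains. If $\chi=1$, then $T<\infty$ by Theorem \ref{main3}. If $\chi=0$, Gauss--Bonnet excludes (II). In that case Proposition \ref{flatcase} applies, as in Section \ref{sec:proof2}, and gives $2\pi a'\to\int_{\dM}\psi<0$. So $T<\infty$.
\end{proof}

\appendix

\section{Derivative estimates and existence}\label{app:existence}

The function $y=e^{2u}$ satisfies
\[
\partial_ty=\operatorname{div}(y^{-1}\nabla y)-2\chi,\qquad y^{-1}\partial_\nu y=2\psi\sqrt y .
\]
When $u$ is bounded, this is a uniformly parabolic equation in divergence form with bounded conormal data. We use two standard facts about it (see \cite[Chapters IV and V]{LSU} and \cite[Chapters VI and XIII]{Lieberman}).

\begin{enumerate}
\item[(P1)] For smooth initial data satisfying the compatibility condition, there is a solution for a short time. It is of class $C^{2+\alpha,1+\alpha/2}$ up to $t=0$ and smooth for $t>0$.
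\item[(P2)] Let $u$ be a solution on $[t_0,t_1]$ with $|u|\le m$ and $|\psi|\le\kappa$. On $M\times[t_0+\delta,t_1]$, a H\"older norm of $u$ is bounded in terms of $m$, $\kappa$ and $\delta$. This bound extends to $t_0$ if it may also depend on the Lipschitz norm of $u(\cdot,t_0)$. Each derivative of $u$ is bounded on $M\times[t_0+\delta,t_1]$ in terms of $m$, $\delta$ and bounds on $\psi$ and its derivatives.
\end{enumerate}
In particular, a solution that stays bounded up to a finite time extends beyond it.

\begin{proposition}\label{wellposed}
For every smooth $u_0$, problem (\ref{eq}) has a unique maximal solution with $u(\cdot,0)=u_0$. Moreover:
\begin{enumerate}
\item[(a)] $\limsup_{t\to0}E(u(t))\le E(u_0)$.
\item[(b)] If smooth initial data $u_0^n$ converge uniformly to $u_0$ and $0<t_1<T$, then the corresponding solutions exist past $t_1$ for large $n$, and $u^n(t_1)\to u(t_1)$ smoothly.
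\end{enumerate}
\end{proposition}

\begin{proof}
Uniqueness follows from Lemma \ref{comparison}. Let $f$ be a smooth extension to $M$ of $\partial_\nu u_0-\psi(\cdot,0)e^{u_0}$. The functions $u_0+\epsilon\tanh(\rho/\epsilon)f$ satisfy the compatibility condition and are uniformly Lipschitz. They converge to $u_0$ uniformly and in $H^1$ as $\epsilon\to0$. By (P1), (P2) and Proposition \ref{barrier}, the corresponding solutions exist on a common interval, and a subsequence converges to a solution with initial data $u_0$. The convergence is uniform, and smooth for $t>0$. Integrating (\ref{dF}) and passing to the limit gives $F(t)\le F(0)+Ct$. Since $B$ is continuous at $t=0$, (a) follows.

For (b), let $m=1+\max_{M\times[0,t_1]}|u|$ and $\delta=ce^{-2m}$, with $c$ as in Proposition \ref{barrier}. Suppose that $u^n(t_0)\to u(t_0)$ uniformly for some $t_0<t_1$. Then, for large $n$, the $u^n$ exist and are uniformly bounded on $[t_0,t_2]$, where $t_2=\min\{t_0+\delta,t_1\}$. By Lemma \ref{comparison}, $u^n(t_2)\to u(t_2)$ in $L^1$, and by (P2) the convergence is smooth. Finitely many such steps reach $t_1$.
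\end{proof}

\section{A linear estimate on the hemisphere}

We use the notation $O_*$ of Section \ref{sec:proof1}.

\begin{lemma}\label{linear}
Let $M$ be the unit hemisphere and $0<\gamma<4$. Let $z$ be smooth on $M\times[s_0,\infty)$, with $\|z\|_2\to0$ as $s\to\infty$. If $\partial_sz-\Delta z-2z$ and $\partial_\nu z$ are $O_*(e^{-\gamma s})$, then so is $z$.
\end{lemma}

\begin{proof}
The Neumann eigenvalues of $-\Delta$ are $0,2,6,\dots$. Let $\varphi$ be an eigenfunction with eigenvalue $\mu\in\{0,2\}$. Then $y=\int_Mz\varphi$ satisfies $dy/ds=(2-\mu)y+O(e^{-\gamma s})$. Since $y\to0$ and $2-\mu\ge0$, integration from infinity gives $y=O(e^{-\gamma s})$.

The component $z^\perp$ orthogonal to these eigenfunctions satisfies $\|\nabla z^\perp\|_2^2\ge6\|z^\perp\|_2^2$. Fix $\gamma_1\in(\gamma,4)$. By the trace inequality and Young's inequality,
\begin{align*}
\frac12\frac d{ds}\|z^\perp\|_2^2&\le-\|\nabla z^\perp\|_2^2+2\|z^\perp\|_2^2+Ce^{-\gamma s}\|z^\perp\|_{H^1}\\
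&\le-\gamma_1\|z^\perp\|_2^2+Ce^{-2\gamma s}.
\end{align*}
Hence $\|z\|_2=O(e^{-\gamma s})$. Linear parabolic estimates on intervals of length one give the same bound for $z$ and all its derivatives.
\end{proof}

\end{document}
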